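\documentclass[12pt]{amsart}
\usepackage[margin=1.17in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\LS}{LS}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conclusion}[theorem]{Conclusion}

\title[A Brunn-Minkowski inequality for Schubert varieties]{A Brunn-Minkowski inequality for Schubert varieties and a Macaulay theorem for flag varieties}
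\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Brunn-Minkowski inequality is proved for the dimensions of arbitrary linear series on any subvariety of a complete flag variety, in every type and every characteristic. It holds in each degree, it is sharp, and for a product of copies of $SL_2$ it contains the discrete Brunn-Minkowski inequality for lattice sets. Consequences are (1) a Brunn-Minkowski inequality for the dimensions of Demazure modules, hence for the numbers of LS-paths, and (2) a Macaulay-type growth bound for ideals in the coordinate ring of the flag variety, with a classification of the extremal cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Standard monomials and Hilbert functions}
Standard monomial theory began with a counting problem: Hodge wanted the Hilbert function of a Schubert variety in a Grassmannian. For a Schubert variety $X(\tau)$ in an arbitrary flag variety, this function is the dimension of the Demazure module $V(\lambda)_\tau$, and it counts Lakshmibai-Seshadri paths, or LS-paths \cite{Li}. Chiriv\`i, Fang and Littelmann \cite{CFL1,CFL2} explained the geometry behind this formula. The LS-paths are the values of a quasi-valuation, and so they are the integral points of a Newton-Okounkov simplicial complex, whose volume gives the degree of $X(\tau)$.

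Once a dimension has become a number of integral points, one may ask which theorems of convex geometry it obeys. The present article is about the most basic of them, the Brunn-Minkowski inequality.

\subsection{Volumes and dimensions}
For volumes the answer is known. Okounkov \cite{Ok}, Kaveh and Khovanskii \cite{KK}, and Lazarsfeld and Musta\c{t}\u{a} \cite{LM} used valuations to derive Brunn-Minkowski inequalities for the \emph{leading terms} of Hilbert functions and of multiplicities. Such an argument says nothing about a fixed degree, and the corresponding statement in a fixed degree can be false: this is what happens for the log-concavity of Littlewood-Richardson coefficients \cite{CDW}.

Inequalities for the dimension of a product of two spaces of functions form the subject of linear additive combinatorics, see \cite{HLX,BSZ,BCZ}. The basic bound there is $\dim(AA')\ge\dim A+\dim A'-1$, which does not see the dimension of the variety. On projective space one has Macaulay's theorem on the growth of ideals \cite{Ma} and Gotzmann's persistence theorem \cite{Go}. Their usual proofs rely on the reduction to monomial ideals.

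\subsection{The case of lattice sets}
For finite nonempty sets $E,E'\subset\Z^n$ the Brunn-Minkowski inequality becomes true after the addition of a unit cube:
\begin{equation}\label{eq:lattice}
|E+E'+\{0,1\}^n|^{1/n}\ \ge\ |E|^{1/n}+|E'|^{1/n}.
\end{equation}
See Green and Tao \cite{GT} and Iglesias, Yepes Nicol\'as and Zvavitch \cite{IYZ}; among earlier results, this is the closest to ours. The cube is the set of monomials spanning the sections of $\cO(1,\ldots,1)$ on $(\PP^1)^n$. Now $(\PP^1)^n$ is the flag variety of $SL_2^n$, and $\cO(1,\ldots,1)$ is the line bundle attached to the half sum $\rho$ of the positive roots.

\subsection{The inequality for flag varieties}
We show that the sections of this line bundle play the role of the unit cube for every semisimple group $G$, and on every subvariety of $G/B$. Let $Z\subseteq G/B$ be an irreducible subvariety of dimension $n\geq1$, and let $R(Z)_\rho$ be the space of restrictions to $Z$ of these sections. Theorem~\ref{thm:main} states that any two linear series $A,A'$ on $Z$ satisfy
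\begin{equation}\label{eq:main}
\dim\big(A\cdot A'\cdot R(Z)_\rho\big)^{1/n}\ \ge\ (\dim A)^{1/n}+(\dim A')^{1/n}.
\end{equation}
The series need not be complete or stable under any group, and there is no condition on the singularities of $Z$ or on the characteristic. For $Z=G/B$, Weyl's dimension formula provides infinitely many cases of equality.

For a Schubert variety of dimension $n=\ell(\tau)$ we obtain
\[
\big(\dim V(\lambda+\mu+\rho)_\tau\big)^{1/n}\ \ge\ \big(\dim V(\lambda)_\tau\big)^{1/n}+\big(\dim V(\mu)_\tau\big)^{1/n}
\]
for all dominant weights $\lambda,\mu$. For a homogeneous ideal $I$ in the coordinate ring of $Z$, embedded by $\rho$, we obtain that $(\dim I_k)^{1/n}$ grows by at least $1$ in each degree once it is positive. If $Z=G/B$, it grows by exactly $1$ only when $I$ agrees with a principal ideal in the two degrees concerned (Theorem~\ref{thm:equality} and Corollary~\ref{cor:macaulay}).

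\subsection{The approach}
The proof takes place in characteristic $p$. By a theorem of Andersen \cite{An} and Haboush \cite{Ha}, a basis of the Steinberg module $S_q$ is a basis for the functions on the big cell over their $q$--th powers. So replacing $A$ by the product of its Frobenius power $A^{[q]}$ with $S_q$ multiplies the dimension \emph{exactly} by $q^{\dim G/B}$. This is the analogue of replacing each lattice point by a small cube, and it turns a dimension into a leading term, to which valuations can be applied. Limits of value sets of Frobenius powers were used by Hern\'andez and Jeffries \cite{HJ} for ideals in local rings.

On a proper subvariety $Z$, the exact count holds only on the Frobenius neighbourhood of $Z$, which is not reduced. We cut this neighbourhood into layers and use the Frobenius kernel to move each layer into the reduced one. This allows us to add up the inequalities for the individual layers.

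Section~\ref{sec:valuations} recalls what we need about valuations. The layers are constructed in Section~\ref{sec:frobenius}. We prove \eqref{eq:main} in Section~\ref{sec:main}, treat the extremal case in Section~\ref{sec:equality}, and give the applications in Section~\ref{sec:applications}.

\section{Valuations and convex geometry}\label{sec:valuations}

The material of this section is standard. Throughout, $\K$ is an algebraically closed field and varieties are irreducible.

\subsection{Linear series}
A \emph{linear series} on a variety $Y$ is a non-zero finite dimensional space of rational sections of a line bundle. The product $AA'$ of two linear series is the span of the products of their elements. Dividing by a rational section, we may regard a linear series as a subspace of $\K(Y)$; this does not change the dimension of any product.

Let $n=\dim Y\ge1$ and let $x_1,\ldots,x_n$ be local parameters at a smooth point of $Y$. The lexicographically smallest exponent in a power series expansion defines a valuation
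\[
\nu:\K(Y)\setminus\{0\}\longrightarrow\Z^n .
\]
Its first coordinate is the order of vanishing along $\{x_1=0\}$. Since the leaves of $\nu$ are one-dimensional, the set $\nu(A)$ of values of the non-zero elements of a linear series $A\subset\K(Y)$ has exactly $\dim A$ elements.

\subsection{The Brunn-Minkowski inequality}
We write $\vol$ for the Lebesgue measure.

\begin{theorem}[{\cite[\S 8]{BZ}}]\label{thm:BM}
Nonempty compact sets $K,K'\subset\R^n$ satisfy
\[
\vol(K+K')^{1/n}\ge\vol(K)^{1/n}+\vol(K')^{1/n}.
\]
If both sets have positive volume and equality holds, then they are homothetic convex bodies.
\end{theorem}

Applied to $E+[0,1]^n$ and $E'+[0,1]^n$, this gives \eqref{eq:lattice}.

\begin{lemma}\label{lem:cube}
Let $Q\subset\K(Y)$ be the span of the squarefree monomials in $x_1,\ldots,x_n$. Any two linear series $A,A'\subset\K(Y)$ satisfy
\[
\dim(AA'Q)^{1/n}\ge(\dim A)^{1/n}+(\dim A')^{1/n}.
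\]
\end{lemma}

\begin{proof}
The set $\nu(AA'Q)$ contains $\nu(A)+\nu(A')+\{0,1\}^n$, so \eqref{eq:lattice} applies.
\end{proof}

\subsection{Newton-Okounkov bodies}
Suppose that $Y$ is projective, that $\cL$ is an ample line bundle, and that $s$ is a non-zero section of $\cL$. Put $L_k=s^{-k}H^0(Y,\cL^k)\subset\K(Y)$, and let $\Delta$ be the closure of $\bigcup_{k\ge1}\frac1k\nu(L_k)$.

\begin{theorem}[\cite{KK,LM}]\label{thm:NO}
The set $\Delta$ is a convex body of volume $\lim_k k^{-n}\dim L_k$. If $K$ is a compact subset of the interior $\Delta^\circ$, then $kK\cap\Z^n\subseteq\nu(L_k)$ for all large $k$.
\end{theorem}

This theorem is needed only in Section~\ref{sec:equality}.

\section{Frobenius neighbourhoods in the flag variety}\label{sec:frobenius}

\subsection{The big cell}
Let $G$ be a semisimple simply connected group over $\K$, with a maximal torus contained in a Borel subgroup $B$, and with Weyl group $W$. Put $X=G/B$ and $N=\dim X$. For a dominant weight $\lambda$, let $V(\lambda)$ be the Weyl module, $v_\lambda$ a highest weight vector, and $\cL_\lambda$ the line bundle with $H^0(X,\cL_\lambda)=V(\lambda)^*$. Weyl's formula reads
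\begin{equation}\label{eq:weyl}
\dim V(\lambda)=\prod_{\beta>0}\frac{\langle\lambda+\rho,\beta^\vee\rangle}{\langle\rho,\beta^\vee\rangle},
\qquad\text{so}\qquad \dim V(k\rho)=(k+1)^N .
\end{equation}

We identify the unipotent radical $U$ of the opposite Borel subgroup with the big cell in $X$. Restriction to this cell identifies $H^0(X,\cL_\lambda)$ with the space
\[
H_\lambda=\{u\mapsto\xi(uv_\lambda)\mid\xi\in V(\lambda)^*\}\subset\K[U].
\]
These spaces have the following properties:
\begin{itemize}
\item[(H1)] $1\in H_\lambda$ and $H_\lambda H_\mu\subseteq H_{\lambda+\mu}$; in particular $H_\lambda\subseteq H_{\lambda+\mu}$;
\item[(H2)] $\K[U]$ is the union of the spaces $H_{k\rho}$;
\item[(H3)] $H_\lambda$ is stable under left translations by $U$.
\end{itemize}
Here (H2) holds because $X\setminus U$ is the zero set of the section of $\cL_\rho$ corresponding to $1$.

\subsection{The Steinberg module}
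In the rest of this section $\K$ has characteristic $p>0$ and $q$ is a power of $p$. For a subspace $A$ of a $\K$--algebra we put $A^{[q]}=\{f^q\mid f\in A\}$. This is again a subspace, of the same dimension if the algebra is reduced. The Steinberg module
\[
S_q=H_{(q-1)\rho}
\]
has dimension $q^N$.

\begin{theorem}[{\cite{An,Ha}, see \cite[II.3.19]{Ja}}]\label{thm:AH}
The direct image of $\cL_{(q-1)\rho}$ under the $q$--th power Frobenius morphism of $X$ is a trivial vector bundle.
\end{theorem}

Tensoring this bundle with $\cL_\lambda$ and using the projection formula, we see that multiplication is an isomorphism
\begin{equation}\label{eq:steinberg}
H_\lambda^{[q]}\otimes S_q\xrightarrow{\ \sim\ }H_{q\lambda+(q-1)\rho}
\end{equation}
for every dominant $\lambda$. By (H2) it follows that
\begin{equation}\label{eq:free}
\K[U]=\K[U]^{[q]}\otimes S_q .
\end{equation}

\subsection{The Frobenius neighbourhood of a subvariety}
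Let $Z\subseteq X$ be a subvariety of dimension $n$ meeting $U$. Let $(\cO,\fm)$ be the local ring of $X$ at the generic point of $Z$. It is regular of dimension $c=N-n$, with residue field $F=\K(Z)$. Put
\[
\cO_q=\cO/\fm^{[q]}\cO .
\]
For an element $f$ of $\cO$ or $\cO_q$ we write $\bar f$ for its image in $F$, and we use the same notation for subspaces.

The class of $f^q$ in $\cO_q$ depends only on $\bar f$. So the $q$--th power map is an embedding of the field $F$ in $\cO_q$. Localizing \eqref{eq:free} gives $\cO=\cO^{[q]}\otimes S_q$, and hence $\cO_q=F^{[q]}\otimes S_q$.

\begin{definition}\label{def:thickening}
The \emph{thickening} of a linear series $A\subset F$ is the subspace
\[
A_q=A^{[q]}\cdot S_q\subset\cO_q .
\]
\end{definition}

By the above,
\begin{equation}\label{eq:count}
\dim A_q=q^N\dim A .
\end{equation}

We denote by $\gr\cO_q$ the graded ring of the $\fm$--adic filtration. It is an $F$--algebra, and a regular system of parameters of $\cO$ identifies it with $F[t_1,\ldots,t_c]/(t_1^q,\ldots,t_c^q)$. So its dimension over $F$ is $m=q^c$. For a finite dimensional $\K$--subspace $M\subset\cO_q$, the initial forms of the elements of $M$ span a $\K$--subspace $\gr M\subset\gr\cO_q$ of the same dimension.

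The next lemma is where the group structure is used.

\begin{lemma}\label{lem:coordinates}
There is a basis $\ell_1,\ldots,\ell_m$ of $\mathrm{Hom}_F(\gr\cO_q,F)$ such that
\[
\ell_j(\gr A_q)\subseteq\overline{A_q}
\]
for every $j$ and every linear series $A\subset F$.
\end{lemma}

\begin{proof}
Let $\fn\subset\K[U]$ be the ideal of the identity element, and let $D=\K[U]/\fn^{[q]}\K[U]$ be the coordinate ring of the Frobenius kernel. The multiplication of $U$ gives a homomorphism
\[
\varphi:\K[U]\longrightarrow\K[U]\otimes\K[U]\longrightarrow D\otimes F ,
\qquad \varphi(f)\equiv1\otimes\bar f\pmod{\fn D\otimes F}.
\]
The ring $D\otimes F$ is local, so $\varphi$ extends to a local homomorphism on $\cO$. Every element of $\fn D\otimes F$ has $q$--th power zero, hence
\[
\varphi(f^q)=1\otimes\bar f^{\,q}\qquad\text{for all }f\in\cO .
\]
In particular $\varphi$ factors through $\cO_q$. By (H3) we have $\varphi(S_q)\subseteq D\otimes\overline{S_q}$. Together with the last formula, this gives
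\begin{equation}\label{eq:coaction}
\varphi(A_q)\subseteq D\otimes\overline{A_q}.
\end{equation}

Filter $D$ by the powers of $\fn$. We claim that the homomorphism of $F$--algebras
\[
\gr\varphi:\gr\cO_q\longrightarrow(\gr D)\otimes F
\]
is injective. In degree one, it sends the class of $f\in\fm$ to the restrictions to $Z$ of the derivatives of $f$ along the infinitesimal left translations. These vector fields trivialize the tangent bundle of $U$. So the map in degree one is the conormal map $\fm/\fm^2\to\Omega_U\otimes F$, which is injective because $Z$ is generically smooth. We can therefore extend the images of $t_1,\ldots,t_c$ to an $F$--basis $y_1,\ldots,y_N$ of $(\fn/\fn^2)\otimes F$. The ideal generated by the $q$--th powers of a basis of linear forms does not depend on the basis, so
\[
(\gr D)\otimes F=F[y_1,\ldots,y_N]/(y_1^q,\ldots,y_N^q).
\]
The map $t_i\mapsto y_i$ is visibly injective, which proves the claim.

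Let $f\in A_q\cap\fm^i\cO_q$. By \eqref{eq:coaction},
\[
\varphi(f)\in(\fn^iD\otimes F)\cap(D\otimes\overline{A_q})=\fn^iD\otimes\overline{A_q}.
\]
Hence $\gr\varphi$ maps $\gr A_q$ into $(\gr D)\otimes\overline{A_q}$.

Now fix a $\K$--basis of $\gr D$. The coordinates of $\gr\varphi$ in this basis are $F$--linear forms on $\gr\cO_q$, and each of them maps $\gr A_q$ into $\overline{A_q}$. Since $\gr\varphi$ is injective, they span the dual space, so we can select a basis among them.
\end{proof}

\subsection{Layers}
Fix forms $\ell_1,\ldots,\ell_m$ as in Lemma~\ref{lem:coordinates}.

\begin{definition}
The \emph{layers} of a finite dimensional subspace $M\subset\cO_q$ are the $\K$--subspaces
\[
M^{(j)}=\ell_j\big(\gr M\cap\ker\ell_1\cap\cdots\cap\ker\ell_{j-1}\big)\subset F,\qquad j=1,\ldots,m .
\]
\end{definition}

\begin{proposition}\label{prop:layers}
Let $M,M'\subset\cO_q$ be finite dimensional subspaces and let $A\subset F$ be a linear series. Then:
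\begin{enumerate}
\item[(i)] $\dim M=\sum_j\dim M^{(j)}$;
\item[(ii)] $M^{(j)}\cdot\overline{M'}\subseteq(MM')^{(j)}$;
\item[(iii)] $A_q^{(j)}\subseteq\overline{A_q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The layers are the successive quotients of the filtration of $\gr M$ by the subspaces $\gr M\cap\ker\ell_1\cap\cdots\cap\ker\ell_j$. The last of these is zero, which gives (i). The space $\overline{M'}$ is the part of degree zero of $\gr M'$, so $\gr M\cdot\overline{M'}\subseteq\gr(MM')$. As the forms $\ell_j$ are $F$--linear, (ii) follows. Finally, (iii) follows from Lemma~\ref{lem:coordinates}.
\end{proof}

\section{The Brunn-Minkowski inequality for linear series}\label{sec:main}

The characteristic of $\K$ is again arbitrary. For a closed subvariety $Z\subseteq X$ and a dominant weight $\lambda$, let $R(Z)_\lambda$ be the image of the restriction map $H^0(X,\cL_\lambda)\to H^0(Z,\cL_\lambda)$.

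\begin{theorem}\label{thm:main}
Let $Z\subseteq G/B$ be a closed subvariety of dimension $n\ge1$. Any two linear series $A,A'$ on $Z$ satisfy
\[
\dim\big(A\cdot A'\cdot R(Z)_\rho\big)^{1/n}\ \ge\ (\dim A)^{1/n}+(\dim A')^{1/n}.
\]
\end{theorem}

\begin{proof}
After a translation by an element of $G$ we may assume that $Z$ meets $U$. We regard $A$ and $A'$ as subspaces of $F=\K(Z)$, and put
\[
a=(\dim A)^{1/n},\qquad a'=(\dim A')^{1/n},\qquad C=AA'\,\overline{H_\rho}.
\]
We have to show that $\dim C\ge(a+a')^n$.

Suppose first that $\K$ has characteristic $p>0$. Choose local parameters at a smooth point of $Z\cap U$ which are regular on $Z\cap U$, and let $Q$ be as in Lemma~\ref{lem:cube}. By (H2) there is an integer $d\ge1$ with $Q\subseteq\overline{H_{d\rho}}$. For a power $q$ of $p$, consider the subspace
\[
M=A_q\cdot A'_q\cdot H_{d\rho}\subset\cO_q .
\]
We estimate its dimension in two ways.

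\emph{Upper bound.} By (H1), $M$ is contained in $(AA')^{[q]}H_{(2q-2+d)\rho}$. By \eqref{eq:weyl}, the codimension of $H_{(2q-1)\rho}$ in $H_{(2q-2+d)\rho}$ is $(2q-1+d)^N-(2q)^N$. By \eqref{eq:steinberg} with $\lambda=\rho$, we have in $\cO_q$
\[
(AA')^{[q]}H_{(2q-1)\rho}=(AA')^{[q]}H_\rho^{[q]}S_q=C_q .
\]
So \eqref{eq:count} gives
\begin{equation}\label{eq:upper}
\dim M\le q^N\dim C+\dim(AA')\big((2q-1+d)^N-(2q)^N\big).
\end{equation}

\emph{Lower bound.} We claim that
\begin{equation}\label{eq:lower}
\dim M\ge q^N(a+a')^n .
\end{equation}
The claim is symmetric in $A$ and $A'$, so we may assume that
\[
\frac{\dim\overline{A_q}}{\dim A}\le\frac{\dim\overline{A'_q}}{\dim A'}.
\]
By Proposition~\ref{prop:layers}(iii), this implies for every $j$ that
\[
\big(\dim\overline{A'_q}\big)^{1/n}\ge\frac{a'}{a}\big(\dim A_q^{(j)}\big)^{1/n}.
\]
By Proposition~\ref{prop:layers}(ii), the layer $M^{(j)}$ contains $A_q^{(j)}\cdot\overline{A'_q}\cdot Q$. If $A_q^{(j)}\ne0$, then Lemma~\ref{lem:cube} yields
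\[
\dim M^{(j)}\ge\Big(\big(\dim A_q^{(j)}\big)^{1/n}+\big(\dim\overline{A'_q}\big)^{1/n}\Big)^n
\ge\Big(1+\frac{a'}{a}\Big)^n\dim A_q^{(j)} .
\]
The inequality between the outer terms is trivially true if $A_q^{(j)}=0$. We sum over $j$, and use Proposition~\ref{prop:layers}(i) and $\dim A_q=q^Na^n$. This gives \eqref{eq:lower}.

Now divide \eqref{eq:upper} and \eqref{eq:lower} by $q^N$ and let $q$ tend to infinity. As $d$ does not depend on $q$, we get $\dim C\ge(a+a')^n$.

Suppose finally that $\K$ has characteristic zero. Clearing denominators, we may assume that $A,A'\subset\K[Z\cap U]$. Choose bases of $A$ and $A'$, and a basis of $H_\rho$ coming from the integral form of $V(\rho)$. Among the triple products of basis elements, select a basis of $C$. There is a finitely generated subring $\Lambda\subset\K$ over which $Z\cap U$ and all these elements are defined, and which contains the coefficients expressing the other triple products in the basis of $C$.

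After inverting a non-zero element of $\Lambda$, the geometric fibres of the model of $Z\cap U$ are varieties of dimension $n$, and the bases of $A$ and $A'$ stay linearly independent on each of them. On a fibre of positive characteristic we get linear series of dimensions $\dim A$ and $\dim A'$ whose product with $\overline{H_\rho}$ has dimension at most $\dim C$. The first part of the proof applies to them.
\end{proof}

\begin{remark}
The choice between $A$ and $A'$ in the lower bound is modelled on the normalization by maximal sections in the classical proof of the Brunn-Minkowski inequality by slicing. Proposition~\ref{prop:layers}(iii) says that the reduced layer is a maximal section.
\end{remark}

\begin{remark}\label{rem:sharp}
Let $Z=X$, $A=H_\lambda$ and $A'=H_\mu$, with $\lambda+\rho$ and $\mu+\rho$ proportional. By \eqref{eq:weyl}, the right side in Theorem~\ref{thm:main} equals $(\dim H_{\lambda+\mu+\rho})^{1/N}$, so equality holds. The case $\lambda=\mu=0$ shows also that $H_\rho$ cannot be replaced by any linear series of smaller dimension.
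\end{remark}

\section{Linear series of minimal growth}\label{sec:equality}

For $Z=X$ and $A'=\K$, Theorem~\ref{thm:main} says that multiplication by $H_\rho$ raises $(\dim A)^{1/N}$ by at least $1$. In this section we determine when it raises it by exactly $1$.

\begin{theorem}\label{thm:equality}
A linear series $A\subset\K(G/B)$ satisfies
\begin{equation}\label{eq:minimal}
\dim(AH_\rho)^{1/N}=(\dim A)^{1/N}+1
\end{equation}
if and only if $A=fH_{k\rho}$ for a rational function $f\neq0$ and an integer $k\ge0$.
\end{theorem}

Multiplying $A$ by a rational function, we may and will assume that $A$ is a subspace without fixed divisors of $H_\lambda=H^0(X,\cL_\lambda)$, for some dominant $\lambda$. Put $a=(\dim A)^{1/N}$. The class of a prime divisor $E\subset X$ is a non-zero dominant weight. We write $|E|$ for its largest coordinate in the basis of fundamental weights.

\begin{lemma}\label{lem:width}
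Suppose that $\K$ has characteristic $p>0$ and that \eqref{eq:minimal} holds. If a non-zero section in $A$ vanishes to order $r$ along a prime divisor $E$, then $r|E|\le a-1$.
\end{lemma}

\begin{proof}
Choose local parameters at a smooth point of $E$ such that $x_1$ is an equation of $E$, and let $\nu$ be the associated valuation. Let $\Delta$ be the Newton-Okounkov body of the spaces $H_{k\rho}$. By Theorem~\ref{thm:NO} and \eqref{eq:weyl} it has volume $1$.

We use the thickenings $A_q=A^{[q]}S_q$ for $Z=X$, in which case $\cO_q=\K(X)$. By (H1) we have $A_q^{[p]}\subseteq A_{pq}$, so the finite sets $\Omega_q=\frac1q\nu(A_q)$ increase with $q$. Let $\Omega$ be the closure of their union. If $k\rho-\lambda-\rho$ is dominant, then $A_q\subseteq H_{qk\rho}$. So $\Omega\subseteq k\Delta$ is compact. Since $\Omega_q\supseteq\nu(A)+\frac1q\nu(S_q)$, Theorem~\ref{thm:NO} gives
\begin{equation}\label{eq:contains}
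\nu(A)+\Delta\subseteq\Omega .
\end{equation}

The set $\Omega_q$ consists of $q^Na^N$ points of $\frac1q\Z^N$. The cubes of side $1/q$ centred at these points have total volume $a^N$, and they lie within distance $\sqrt N/q$ of $\Omega$. Hence
\begin{equation}\label{eq:volomega}
\vol(\Omega)\ge a^N .
\end{equation}

Next we show that
\begin{equation}\label{eq:volsum}
\vol(\Omega+\Delta)\le(a+1)^N .
\end{equation}
The open set $\Omega+\Delta^\circ$ is the union of the sets $z+\Delta^\circ$ with $z\in\bigcup_q\Omega_q$. Let $K$ be a finite union of closed boxes contained in it. Then $K$ is covered by finitely many sets $z_i+K_i$, with $z_i\in\bigcup_q\Omega_q$ and $K_i\subset\Delta^\circ$ compact. So for large $q$, Theorem~\ref{thm:NO} gives
\[
qK\cap\Z^N\subseteq\nu(A_q)+\nu(H_{q\rho})\subseteq\nu(A_qH_{q\rho}).
\]
By (H1) and \eqref{eq:steinberg}, $A_qH_{q\rho}$ is contained in $(AH_\rho)_q$, which has dimension $q^N(a+1)^N$. Letting $q$ tend to infinity we get $\vol(K)\le(a+1)^N$, and therefore $\vol(\Omega+\Delta^\circ)\le(a+1)^N$. The set $\Omega+\Delta^\circ$ has positive lower density at each point of $\Omega+\Delta$, because $\Delta$ is a convex body. By Lebesgue's density theorem the two sets differ by a null set. This proves \eqref{eq:volsum}.

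By \eqref{eq:volomega} and \eqref{eq:volsum}, we have $\vol(\Omega)=a^N$, and equality holds in Theorem~\ref{thm:BM} for $\Omega$ and $\Delta$. So $\Omega$ is a translate of $a\Delta$.

Let $\omega$ be the length of the projection of $\Delta$ to the first coordinate. If a non-zero section of $\cL_{k\rho}$ vanishes to order $j$ along $E$, then $k\rho$ minus $j$ times the class of $E$ is dominant, so $j|E|\le k$. Hence $\omega\le1/|E|$. As $A$ has no fixed divisor, it contains sections of orders $0$ and $r$ along $E$. Projecting \eqref{eq:contains} to the first coordinate, we find $r+\omega\le a\omega$. Thus $r\le(a-1)/|E|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
The series $fH_{k\rho}$ satisfy \eqref{eq:minimal} by Remark~\ref{rem:sharp}. Conversely, assume \eqref{eq:minimal}. It is enough to show that $\lambda=(a-1)\rho$, since then $\dim A=\dim H_\lambda$. This is clear if $\dim A=1$, so let $a>1$.

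In characteristic zero we specialize as in the proof of Theorem~\ref{thm:main}. We can keep the dimension of $A$ and the absence of fixed divisors. The dimension of $AH_\rho$ does not increase, and by Theorem~\ref{thm:main} it cannot decrease. So we may assume that the characteristic is positive. Let $Y$ be the closure of the image of the rational map $X\dashrightarrow\PP(A^*)$.

Suppose that $\dim Y\ge2$. The base locus of $A$ has codimension at least two. By Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{Jo}, which holds in every characteristic, the divisor of a general section in $A$ is therefore a multiple $rE$ of a prime divisor. Its class is $\lambda$. By Lemma~\ref{lem:width}, all coordinates of $\lambda+\rho$ are at most $a$. Then \eqref{eq:weyl} shows that $\dim H_\lambda\le a^N$, with equality only if $\lambda+\rho=a\rho$. Since $A\subseteq H_\lambda$ has dimension $a^N$, we are done in this case.

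Suppose that $\dim Y=1$. Take a non-zero $s\in A$ and a component $E$ of its divisor. Then $s^{-1}A\subset\K(Y)$. Some section in $A$ does not vanish on $E$, so $\ord_E$ restricts to a non-trivial valuation on $\K(Y)$. Its residue field is $\K$, because $Y$ is a curve. Hence the sections in $A$ have $a^N$ different orders along $E$. Lemma~\ref{lem:width} gives $a^N-1\le a-1$, so $N=1$ and $X=\PP^1$.

In this last case, the kernel $\mathcal M$ of the surjection $A\otimes\cO_X\to\cL_\lambda$ is a sum of $a-1$ line bundles of negative degree. The space $H^0(\mathcal M(1))$ is the kernel of $A\otimes H_\rho\to AH_\rho$, so it has dimension $2a-(a+1)=a-1$. Thus every summand has degree $-1$, and $\cL_\lambda$ has degree $a-1$.
\end{proof}

\section{Hilbert functions, LS-paths and ideals}\label{sec:applications}

\subsection{Hilbert functions}
The multigraded Hilbert function of a closed subvariety $Z\subseteq G/B$ is $h_Z(\lambda)=\dim R(Z)_\lambda$. We write $\deg_\lambda Z$ for the degree of $Z$ with respect to $\cL_\lambda$.

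\begin{coro}\label{cor:hilbert}
Let $n=\dim Z\geq1$. For all dominant weights $\lambda,\mu$ we have
\[
h_Z(\lambda+\mu+\rho)^{1/n}\ge h_Z(\lambda)^{1/n}+h_Z(\mu)^{1/n}
\qquad\text{and}\qquad
h_Z(\lambda)\le\frac{\deg_{\lambda+\rho}Z}{n!}.
\]
\end{coro}

\begin{proof}
For the first inequality, apply Theorem~\ref{thm:main} to $R(Z)_\lambda$ and $R(Z)_\mu$. By induction on $k$ it gives
\[
k^nh_Z(\lambda)\le h_Z\big(k(\lambda+\rho)-\rho\big)\le h_Z\big(k(\lambda+\rho)\big).
\]
Divide by $k^n$ and let $k$ tend to infinity.
\end{proof}

For $Z=G/B$ the second inequality is an equality, namely Weyl's formula.

\subsection{Schubert varieties}
For $\tau\in W$, the Demazure module $V(\lambda)_\tau$ is the linear span of the cone over the image of $X(\tau)$ in $\PP(V(\lambda))$. So $R(X(\tau))_\lambda=V(\lambda)_\tau^*$. Its dimension is the number of LS-paths of shape $\lambda$ with initial direction at most $\tau$, see \cite{Li,CFL2}. The degree of $X(\tau)$ is the sum, over the maximal Bruhat chains below $\tau$, of the products of the bonds \cite{CFL2}. Corollary~\ref{cor:hilbert} therefore takes the following form.

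\begin{coro}\label{cor:demazure}
Let $\tau\in W$ have length $n\ge1$. For all dominant weights $\lambda,\mu$,
\[
\big(\dim V(\lambda+\mu+\rho)_\tau\big)^{1/n}\ \ge\ \big(\dim V(\lambda)_\tau\big)^{1/n}+\big(\dim V(\mu)_\tau\big)^{1/n}.
\]
Moreover
\[
\dim V(\lambda)_\tau\le\frac1{n!}\sum_{\mathfrak C}\prod_{j=1}^n\langle\tau_{j-1}(\lambda+\rho),\beta_j^\vee\rangle ,
\]
where $\mathfrak C:\tau=\tau_n>\cdots>\tau_0=\mathrm{id}$ runs over the maximal chains and $\beta_j$ is the positive root with $\tau_j=s_{\beta_j}\tau_{j-1}$.
\end{coro}

Since Theorem~\ref{thm:main} allows incomplete linear series, it also constrains the straightening relations. Consider the standard monomial theory of $X(\tau)\subseteq\PP(V(\rho)_\tau)$ from \cite{CFL2}, for any choice of the generators. Write $x_\pi$, $\pi\in\LS_k^+$, for the standard monomials of degree $k$. For a subset $E\subseteq\LS_k^+$, let $E^+$ be the set of those $\pi'\in\LS^+_{k+1}$ for which $x_{\pi'}$ occurs in the expansion of some product $x_\pi x_\eta$, with $\pi\in E$ and $\eta\in\LS_1^+$.

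\begin{coro}
Every nonempty set $E\subseteq\LS^+_k$ satisfies $|E^+|^{1/n}\ge|E|^{1/n}+1$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} to the span $A$ of the $x_\pi$, $\pi\in E$, and to $A'=\K$.
\end{proof}

\subsection{Growth of ideals}
Let $R=\bigoplus_{k\ge0}R(Z)_{k\rho}$ be the homogeneous coordinate ring of a closed subvariety $Z\subseteq G/B$ of dimension $n\ge1$.

\begin{coro}\label{cor:macaulay}
Let $I\subseteq R$ be a homogeneous ideal with $\dim I_k=a^n$ for a real number $a\geq1$.
\begin{enumerate}
\item[(i)] We have $\dim I_{k+1}\ge(a+1)^n$.
\item[(ii)] Let $Z=G/B$. Equality holds in \emph{(i)} if and only if $a$ is an integer and $I$ agrees in the degrees $k$ and $k+1$ with the ideal generated by a single element of degree $k+1-a$.
\item[(iii)] In the situation of \emph{(ii)}, if equality holds and $I$ is generated in degrees at most $k+1$, then $\dim I_{k+j}=(a+j)^n$ for all $j\ge0$.
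\end{enumerate}
\end{coro}

\begin{proof}
Part (i) is Theorem~\ref{thm:main} for $A=I_k$ and $A'=\K$. Let $Z=G/B$; then $R_jR_1=R_{j+1}$ by Remark~\ref{rem:sharp}. If equality holds in (i), then $I_{k+1}=I_kR_1$, and Theorem~\ref{thm:equality} gives $I_k=fR_{a-1}$ for a rational section $f$ of $\cL_{(k+1-a)\rho}$. This section is regular, because $R_{a-1}$ has no base points. The remaining assertions follow from \eqref{eq:weyl}.
\end{proof}

\begin{conclusion}
We end by saying what is not proved here.

Corollary~\ref{cor:demazure} shows that $\lambda\mapsto(\dim V(\lambda-\rho)_\tau)^{1/\ell(\tau)}$ is superadditive on the regular dominant weights. This function is not homogeneous in general, so the log-concavity of $\lambda\mapsto\dim V(\lambda)_\tau$ does not follow. We leave that question open.

For $G/B$, the bound in Corollary~\ref{cor:macaulay} is attained for every admissible integer $a$. Unlike Macaulay's theorem for projective space, it does not describe all Hilbert functions of ideals. We have also not classified the cases of equality in Theorem~\ref{thm:main} when both series have dimension greater than one.

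Finally, the proof uses the triviality of a Frobenius direct image on $G/B$ and a sum over finitely many layers. It gives neither a sharp bound for the minimal embedding of a partial flag variety nor a statement for Schubert varieties of Kac-Moody groups. Both inequalities in Corollary~\ref{cor:demazure} make sense for such groups, and a proof in terms of LS-paths might extend to them.
\end{conclusion}

\begin{thebibliography}{99}

\bibitem{An} H.~H.~Andersen, \emph{The Frobenius morphism on the cohomology of homogeneous vector bundles on $G/B$}, Ann. of Math. 112 (1980).

\bibitem{BCZ} C.~Bachoc, A.~Couvreur, G.~Z\'emor, \emph{Towards a function field version of Freiman's theorem}, Algebr. Comb. 1 (2018).

\bibitem{BSZ} C.~Bachoc, O.~Serra, G.~Z\'emor, \emph{An analogue of Vosper's theorem for extension fields}, Math. Proc. Cambridge Philos. Soc. 163 (2017).

\bibitem{BZ} Yu.~D.~Burago, V.~A.~Zalgaller, \emph{Geometric inequalities}, Springer, 1988.

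\bibitem{CDW} C.~Chindris, H.~Derksen, J.~Weyman, \emph{Counterexamples to Okounkov's log-concavity conjecture}, Compos. Math. 143 (2007).

\bibitem{CFL1} R.~Chiriv\`i, X.~Fang, P.~Littelmann, \emph{Seshadri stratifications and standard monomial theory}, Invent. Math. 234 (2023).

\bibitem{CFL2} R.~Chiriv\`i, X.~Fang, P.~Littelmann, \emph{Seshadri stratifications and Schubert varieties: a geometric construction of a standard monomial theory}, arXiv preprint (2022).

\bibitem{Go} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978).

\bibitem{GT} B.~Green, T.~Tao, \emph{Compressions, convex geometry and the Freiman-Bilu theorem}, Q. J. Math. 57 (2006).

\bibitem{Ha} W.~J.~Haboush, \emph{A short proof of the Kempf vanishing theorem}, Invent. Math. 56 (1980).

\bibitem{HJ} D.~J.~Hern\'andez, J.~Jeffries, \emph{Local Okounkov bodies and limits in prime characteristic}, Math. Ann. 372 (2018).

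\bibitem{HLX} X.-D.~Hou, K.~H.~Leung, Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory 97 (2002).

\bibitem{IYZ} D.~Iglesias, J.~Yepes Nicol\'as, A.~Zvavitch, \emph{Brunn-Minkowski type inequalities for the lattice point enumerator}, Adv. Math. 370 (2020).

\bibitem{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Jo} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem{KK} K.~Kaveh, A.~G.~Khovanskii, \emph{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012).

\bibitem{LM} R.~Lazarsfeld, M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{Li} P.~Littelmann, \emph{A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras}, Invent. Math. 116 (1994).

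\bibitem{Ma} F.~S.~Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. 26 (1927).

\bibitem{Ok} A.~Okounkov, \emph{Brunn-Minkowski inequality for multiplicities}, Invent. Math. 125 (1996).

\end{thebibliography}

\end{document}
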